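\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title[Domains of attraction for monotone convolution]
{Domains of attraction for monotone convolution with arbitrary centering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all probability measures whose monotone convolution
powers have a nondegenerate weak limit after an arbitrary affine
normalization, and we identify the limits. Exactly three cases occur.
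Either the measure lies in a classical strict domain of attraction of
index $\alpha\neq1$, or the limit is a Cauchy law, or the centered
powers converge with no scaling at all. Each case is characterized by
a necessary and sufficient condition on the measure. In particular,
the full domain of attraction of the arc-sine law is equal to its
strict domain of attraction, and the monotone central limit theorem
fails for every law with non-zero mean, however the sums are centered.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cp$ be the upper half-plane, and consider an analytic self-map
$F$ of $\Cp$ such that $F(iy)\sim iy$ as $y\to\infty$. We ask when the
renormalized iterates
\[
B_{n}^{-1}F^{\circ n}(A_{n}+B_{n}z),\qquad A_{n}\in\R,\quad B_{n}>0,
\]
can converge to a map of the same kind, other than a real translation.
This paper gives a complete answer.

The question is the stable limit problem for Muraki's monotone
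independence \cite{Muraki}. The map $F$ is the reciprocal Cauchy
transform of a probability measure $\mu$ on $\R$, and $F^{\circ n}$ is
that of the monotone convolution power $\mu^{\tr n}$. This power is the
law of a sum $S_{n}$ of $n$ monotonically independent variables with
law $\mu$. The function displayed above corresponds to the law of
$(S_{n}-A_{n})/B_{n}$, which is
\begin{equation}
\mu_{n}=D_{1/B_{n}}\left(\mu^{\tr n}\tr\delta_{-A_{n}}\right).
\label{eq:mun}
\end{equation}
Here $D_{b}$ is the dilation by $b$. If $\mu_{n}$ converges weakly to
$\nu$ for some choice of the constants, then $\mu$ is in the
\emph{domain of attraction} of $\nu$. The \emph{strict} domain of
attraction is obtained by requiring $A_{n}=0$.

The strict theory is well understood. Wang proved in \cite{W1} that
the limits with $A_{n}=0$ are the monotone strictly stable laws. He
showed in \cite{W2} that the strict domain of attraction of the
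arc-sine law $\gamma$ is the classical strict domain of attraction of
the normal law. Rates of convergence were found in \cite{ASW}.
Anshelevich and Williams \cite{AW} extended the Bercovici--Pata
correspondence \cite{BP} to monotone convolution powers
$\lambda_{n}^{\tr k_{n}}$, which covers every strict domain of
attraction. Recently, Soong and Hasebe \cite{SH} proved that all weak
limits of such powers are infinitely divisible.

These results allow each factor to be centered, as in
$(\mu\tr\delta_{-a})^{\tr n}$. For the classical, free and Boolean
convolutions, convolving each factor with a point mass is the same as
convolving the whole power with one. For the noncommutative operation
$\tr$ it is not, and the results above do not apply to \eqref{eq:mun}.
As far as we know, \eqref{eq:mun} has not been studied for general
$A_{n}$.

Our main result (Theorem \ref{thm:main}) says that a nondegenerate
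limit exists in exactly three mutually exclusive cases. In the first,
$\mu$ is in a classical strict domain of attraction of index
$\alpha\neq1$, and centering merely translates the limit. In the
second, the limit is a Cauchy law. The criterion for this case involves
one integral transform of $\mu$ and no iteration. In the third, $\mu$
has a mean $m\neq0$ and a finite second moment on the half-line
containing $m$, and then $S_{n}-A_{n}$ converges in law without being
rescaled. The limit laws are listed in Theorem \ref{thm:limits}.

As a consequence, the main theorem of \cite{W2} remains true when the
word ``strict'' is deleted on the monotone side, although it cannot be
deleted on the classical side (Theorem \ref{thm:clt}). The
correspondence between the classical and monotone theories therefore
breaks down for non-strict domains of attraction. For instance, if
$\mu$ has positive mean and $\mu((x,\infty))\sim cx^{-\alpha}$ with
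$1<\alpha<2$, then the monotone fluctuations are Cauchy and have order
$n^{2-\alpha}$ (Corollary \ref{cor:classical}). There are also laws
attracted classically to the normal law for which \eqref{eq:mun} has no
nondegenerate limit (Example \ref{ex:none}).

The proofs are complex analytic. When $B_{n}\to\infty$, we show that
the scaling limits of $F(z)-z$ span a dilation invariant space of
dimension at most two, and a Wronskian computation then identifies the
limit law. For the Cauchy case we compare the iteration with the flow
of the vector field $F(z)-z$. The comparison applies the Schwarz--Pick
lemma to $F(z)-z$ along an orbit and bounds the total error by the gain
in height, a device also used in \cite{SH}. In the unscaled case the
limit is built by renormalizing along a backward orbit. This method is
due to Poggi-Corradini \cite{PC}, and for maps analytic at infinity it
gives the classical repelling Fatou parametrization. A one-sided moment
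condition similar to ours appears in Cruz-Zamorano's work \cite{CZ} on
forward orbits of finite shift.

Section 2 fixes the notation and recalls the facts we use. The results
are stated in Section 3 and proved in Section 4.

\section{Setting and Basic Properties}

\subsection{Monotone convolution}

For a probability measure $\lambda$ on $\R$, put
\[
G_{\lambda}(z)=\int\frac{d\lambda(t)}{z-t},\qquad
F_{\lambda}(z)=\frac{1}{G_{\lambda}(z)},\qquad z\in\Cp.
\]
Monotone convolution is characterized by
$F_{\lambda\tr\rho}=F_{\lambda}\circ F_{\rho}$ (see \cite{Franz}). We
have $F_{D_{b}\lambda}(z)=bF_{\lambda}(z/b)$, and
$\lambda\tr\delta_{a}$ is the translate of $\lambda$ by $a$. The laws
$D_{b}\lambda\tr\delta_{a}$, with $b>0$ and $a\in\R$, form the
\emph{type} of $\lambda$. A law is \emph{nondegenerate} if it is not a
point mass. Weak convergence is denoted by $\Rightarrow$. We use the
following standard facts; see \cite{BV} and \cite{Feller}.

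\begin{enumerate}
\item[(\textbf{P1})] We have $\lambda_{n}\Rightarrow\lambda$ if and
only if $F_{\lambda_{n}}\to F_{\lambda}$ pointwise, or equivalently
locally uniformly. In this case, on each half-plane $\Im z\geq\eta>0$,
the convergence $G_{\lambda_{n}}\to G_{\lambda}$ is uniform, and
$\sup_{n}|G_{\lambda_{n}}(z)|\to0$ as $z\to\infty$.

\item[(\textbf{P2})] If $K:\Cp\to\Cp$ is analytic, then $K(z)/z$ and
$K'(z)$ have a common nontangential limit $c\geq0$ at infinity, and
$\Im K(z)\geq c\Im z$. The map $K$ is of the form $F_{\lambda}$ if and
only if $c=1$. It is then injective on $\{x+iy:|x|<y,\ y>\beta\}$ for
large $\beta$, and $\Im K(z)>\Im z$ unless $\lambda$ is a point mass.

\item[(\textbf{P3})] (Convergence of types) If $\lambda_{n}$ and
$D_{b_{n}}\lambda_{n}\tr\delta_{a_{n}}$ have nondegenerate weak limits,
then $b_{n}$ converges in $(0,\infty)$ and $a_{n}$ converges in $\R$.
If the two limits are equal, then $b_{n}\to1$ and $a_{n}\to0$.

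\item[(\textbf{P4})] (Schwarz--Pick) If $f:\Cp\to\Cp$ is analytic, then
\[
\frac{|f(z)-f(w)|}{|f(z)-\overline{f(w)}|}\leq\frac{|z-w|}{|z-\bar{w}|}
\quad\text{and}\quad
\frac{|f(z)-f(w)|^{2}}{\Im f(z)\,\Im f(w)}\leq\frac{|z-w|^{2}}{\Im z\,\Im w}.
\]
Hence, for each compact $Q\subset\Cp$, there is a constant $C_{Q}$ such
that $|f(z)|\leq C_{Q}|f(w)|$ for all $z,w\in Q$ and all analytic $f$
with $\Im f\geq0$. In particular, complex multiples of such functions
form a normal family if they are bounded at one point.
\end{enumerate}

Throughout, $\mu$ is a nondegenerate probability measure, $\mu_{n}$ is
given by \eqref{eq:mun}, and
\[
F=F_{\mu},\qquad\Phi(z)=F(z)-z,\qquad
K_{n}(z)=F_{\mu_{n}}(z)=\frac{F^{\circ n}(A_{n}+B_{n}z)}{B_{n}}.
\]
Thus $\Phi$ maps $\Cp$ into itself, and $\Phi(yw)/y\to0$ locally
uniformly in $w$ as $y\to\infty$. When $\mu_{n}\Rightarrow\nu$, we
write $K=F_{\nu}$.

\subsection{Strictly stable laws}

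Let $0<\alpha\leq2$, and let $c\neq0$ be such that
$\Im(cz^{1-\alpha})\geq0$ on $\Cp$. The monotone strictly stable law
$\nu_{\alpha,c}$ is defined by
\[
F_{\nu_{\alpha,c}}(z)=(z^{\alpha}+c)^{1/\alpha},
\]
where $z^{\alpha}$ and $z^{\alpha}+c$ have arguments in $(0,\alpha\pi)$;
see \cite{Hasebe,W1}. The arc-sine law is $\gamma=\nu_{2,-2}$. The laws
$\nu_{1,c}$ with $\Im c>0$ are the Cauchy laws, and $\nu_{1,i}$ is the
standard one.

For $\alpha\neq1$, let $\nu_{\alpha,c}^{*}$ be the classical law that
corresponds to $\nu_{\alpha,c}$ under the Bercovici--Pata bijection.
These are the classical strictly stable laws of index $\alpha$, and
$\nu_{2,-2}^{*}$ is the standard normal law. The following is a special
case of \cite[Theorem 6.3]{BP} and of the main theorem of \cite{AW}.

\begin{prop}[\cite{BP,AW}]\label{prop:BP}
Let $\alpha\neq1$ and $C_{n}\to\infty$. Then
$D_{1/C_{n}}\mu^{*n}\Rightarrow\nu_{\alpha,c}^{*}$ if and only if
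$n\Phi(C_{n}z)/C_{n}\to(c/\alpha)z^{1-\alpha}$ on $\Cp$. In this case
$D_{1/C_{n}}\mu^{\tr n}\Rightarrow\nu_{\alpha,c}$.
\end{prop}

\subsection{Truncated moments}

Our criteria are expressed through the transform
\[
\Psi(z)=\int\frac{tz}{t-z}\,d\mu(t)=z-z^{2}G_{\mu}(z),\qquad z\in\Cp.
\]
It satisfies $\Psi(iy)=o(y)$ as $y\to\infty$, and
\begin{equation}
\frac{1}{\Phi(z)}=\frac{1}{\Psi(z)}-\frac{1}{z},\qquad
\Im\Psi(x+iy)=\int\frac{t^{2}y}{(t-x)^{2}+y^{2}}\,d\mu(t).
\label{eq:PhiPsi}
\end{equation}
If $\mu$ has a finite mean $m$, then
\begin{equation}
\Psi(z)=-m+\int\frac{t^{2}}{t-z}\,d\mu(t),
\label{eq:mean}
\end{equation}
and $\Psi$ and $\Phi$ tend to $-m$ nontangentially at infinity.

For $x,y>0$, define a smoothly truncated mean and the one-sided
truncated second moments by
\begin{gather*}
M(y)=-\Re\Psi(iy)=\int\frac{ty^{2}}{t^{2}+y^{2}}\,d\mu(t),\\
V(x)=\int_{(0,x)}t^{2}\,d\mu(t),\qquad V(-x)=\int_{(-x,0)}t^{2}\,d\mu(t).
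\end{gather*}
Finally, put
\[
J(y)=[-y,y]\cup\left\{ x\in\R:\ xM(y)>0,\ V(x)\leq y|M(y)|\right\}.
\]
This set is an interval. It extends $[-y,y]$ in the direction of the
drift $M(y)$.

\section{Main Results}

\subsection{Limit theorems}

We begin with the description of all the measures that belong to some
domain of attraction.

\begin{thm}\label{thm:main}
Let $\mu$ be a nondegenerate probability measure on $\R$. There exist
$A_{n}\in\R$ and $B_{n}>0$ such that the measures \eqref{eq:mun}
converge weakly to a nondegenerate law $\nu$ if and only if one of the
following mutually exclusive conditions holds.
\begin{enumerate}
\item[\textup{(S)}] The measure $\mu$ is in the classical strict domain
of attraction of a law $\nu_{\alpha,c}^{*}$ with $\alpha\neq1$.
\item[\textup{(C)}] The interval $J(y)$ is bounded for all large $y$,
and
\[
\lim_{y\to\infty}\ \sup_{x\in J(y)}
\left|\frac{\Psi(x+iy)}{\Psi(iy)}-1\right|=0.
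\]
\item[\textup{(T)}] The measure $\mu$ has a finite mean $m\neq0$, and
$\int_{\{mt>0\}}t^{2}\,d\mu(t)<\infty$.
\end{enumerate}
Moreover, every such normalization has the following properties.
\begin{enumerate}
\item Under \textup{(S)}, $B_{n}\to\infty$, the ratio $A_{n}/B_{n}$
converges, and $\nu$ is of the type of $\nu_{\alpha,c}$.
\item Under \textup{(C)}, $B_{n}\to\infty$ and $\nu$ is a Cauchy law.
\item Under \textup{(T)}, $B_{n}$ has a finite positive limit, and
$A_{n+1}-A_{n}\to m$.
\end{enumerate}
\end{thm}

The proof also provides the constants in case (C). For large $n$, the
equation
\begin{equation}
\int_{A_{n}+iB_{n}}^{2iB_{n}}\frac{dz}{F(z)-z}=n
\label{eq:constants}
\end{equation}
has a solution $(A_{n},B_{n})$ with $B_{n}\to\infty$, and for this
choice $\nu$ is the standard Cauchy law.

The next result identifies the limits.

\begin{thm}\label{thm:limits}
A nondegenerate law $\nu$ has a non-empty domain of attraction if and
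only if it is a translate of a monotone strictly stable law, or there
are a law $\mu$ and a real number $m\neq0$ such that
\begin{equation}
\mu\tr\nu=\nu\tr\delta_{m}\qquad\text{and}\qquad
\lim_{n\to\infty}\Im F_{\nu}(i+nm)=1.
\label{eq:shift}
\end{equation}
More precisely, for nondegenerate $\nu$, the convergence
$\mu^{\tr n}\tr\delta_{-A_{n}}\Rightarrow\nu$ holds for some $A_{n}$ if
and only if \eqref{eq:shift} holds for some $m\neq0$. In this case $m$
is the mean of $\mu$, and one may take $A_{n}=\Re F_{\nu}(i+nm)$.
\end{thm}

For $A_{n}=0$, the assertion about $\gamma$ in the following theorem is
Theorem 3.1 of \cite{W2}.

\begin{thm}[Central limit theorem with arbitrary centering]\label{thm:clt}
For a nondegenerate law $\mu$, the following are equivalent.
\begin{enumerate}
\item There are $A_{n}\in\R$ and $B_{n}>0$ such that
$\mu_{n}\Rightarrow\gamma$.
\item The function $x\mapsto\int_{-x}^{x}t^{2}\,d\mu(t)$ is slowly
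varying, and $\mu$ has mean zero.
\end{enumerate}
More generally, for $1<\alpha\leq2$, the domain of attraction of
$\nu_{\alpha,c}$ is the classical strict domain of attraction of
$\nu_{\alpha,c}^{*}$, and $\mu_{n}\Rightarrow\nu_{\alpha,c}$ forces
$A_{n}/B_{n}\to0$. The domain of attraction of a Cauchy law consists of
the nondegenerate measures satisfying \textup{(C)}.
\end{thm}

\begin{rem}
For $\alpha<1$, a stable law may also occur in case (T). Let
$1/2\leq\alpha<1$ and $K(z)=(z^{\alpha}+1)^{1/\alpha}$. The function
$\varphi(w)=-(1-w^{-\alpha})^{1-1/\alpha}$ maps $\Cp$ into itself, is
bounded near infinity, and satisfies $\varphi\circ K=-K'$. The time-one
map of its flow is therefore a transform $F_{\mu}$ with
$F_{\mu}(K(z))=K(z-1)$. Since $K$ is real on $(0,\infty)$ and $K'\to1$
at infinity, we have $\Im K(i+n)\to1$. So \eqref{eq:shift} holds, and
$\nu_{\alpha,1}$ attracts a law with finite mean.
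\end{rem}

\subsection{Applications to the classical domains of attraction}

Condition (C) holds for many laws that lie in a classical domain of
attraction but in no strict one.

\begin{cor}\label{cor:classical}
\textup{(1)} Suppose that $\mu$ has a finite mean $m>0$, and that
$V(x)$ is unbounded and regularly varying as $x\to+\infty$. Then
$\mu_{n}$ converges to the standard Cauchy law for
\[
B_{n}=\frac{\pi V(nm)}{m}
\]
and suitable constants $A_{n}\sim nm$.

\textup{(2)} Suppose that $\mu((x,\infty))\sim c_{+}\ell(x)/x$ and
$\mu((-\infty,-x))\sim c_{-}\ell(x)/x$ as $x\to\infty$, where
$c_{+},c_{-}>0$ and $\ell$ is slowly varying. Then $\mu$ is in the
domain of attraction of the standard Cauchy law.
\end{cor}

In (2) the classical limit is a stable law of index one, which is
skewed if $c_{+}\neq c_{-}$. The monotone limit is always symmetric.

\begin{example}
Every nondegenerate law with finite variance $v$ and mean $m\neq0$
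satisfies (T). If the support is compact, then
$\Phi(z)=-m-v/z+O(|z|^{-2})$ at infinity. For $m>0$, the proof of
Proposition \ref{prop:T} gives $A_{n}=\Re w_{n}$, where
$\Re w_{n}\geq nm/2$ and
\[
w_{n+1}=w_{n}+m+v/w_{n+1}+O(|w_{n+1}|^{-2}).
\]
It follows first that $w_{n}=nm+O(\log n)$, and then that
$w_{n}-nm-(v/m)\log n$ converges. The case $m<0$ follows by reflection.
Thus
\[
S_{n}-nm-\frac{v}{m}\log n
\]
has a nondegenerate limit in law. For example, the fluctuations of
$S_{n}$ are of order one when $\mu=(\delta_{0}+\delta_{1})/2$, whereas
centering each factor leads to the arc-sine law on the scale $\sqrt{n}$
\cite[Example 3.5]{W2}.
\end{example}

\begin{example}\label{ex:none}
Let $t_{k}=\exp(4^{k})$ for $k\geq1$. Let $\mu$ have density
$c|t|^{-3}$ on $(-\infty,-1)$, mass $c2^{k}t_{k}^{-2}$ at each $t_{k}$,
and its remaining mass at $1$. Take $c>0$ so small that the mean $m$ is
positive. Then $\int_{-x}^{x}t^{2}\,d\mu(t)\sim c\log x$, so $\mu$ is
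in the classical domain of attraction of the normal law. Condition (S)
fails because the mean is finite and non-zero, and (T) fails because
$V(x)$ is unbounded as $x\to+\infty$. For $y=4c2^{k}/m$ and large $k$,
we have $t_{k}\in J(y)$ and $\Im\Psi(t_{k}+iy)\geq m/4$, while
$\Psi(iy)\to-m$. So (C) fails too, and no normalization of
$\mu^{\tr n}$ has a nondegenerate limit.
\end{example}

\section{The Proofs}

\subsection{Proof of Theorem \ref{thm:main}: the norming constants}

We use a smooth version of L\'evy's concentration function,
\[
p_{\lambda}(y)=\sup_{x\in\R}\int\frac{y^{2}\,d\lambda(t)}{(x-t)^{2}+y^{2}}
=y\sup_{\Im z\geq y}\left(-\Im G_{\lambda}(z)\right),\qquad y>0.
\]
The two expressions agree because the values of a Poisson integral
above a horizontal line are averages of its values on that line. The
function $p_{\lambda}$ is continuous and non-decreasing, and it tends
to $1$ at infinity. The first supremum is attained, so $p_{\lambda}$ is
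strictly increasing when $\lambda$ is nondegenerate. By (\textbf{P1}),
weak convergence implies pointwise convergence of these functions.

\begin{lem}\label{lem:B}
Suppose that $\mu_{n}\Rightarrow\nu$, where $\nu$ is nondegenerate.
Then $B_{n}$ has a limit in $(0,\infty]$. If $B_{n}\to\infty$, then
\begin{equation}
\frac{B_{n+1}}{B_{n}}\to1,\qquad\frac{A_{n+1}-A_{n}}{B_{n}}\to0,\qquad
\inf_{k\geq0}\frac{B_{n+k}}{B_{n}}\to1.
\label{eq:steps}
\end{equation}
\end{lem}

\begin{proof}
We have $G_{\mu^{\tr(n+1)}}=G_{\mu^{\tr n}}\circ F$ and
$\Im F(z)\geq\Im z$. Hence
$p_{\mu^{\tr n}}(y)=p_{\mu_{n}}(y/B_{n})$ is non-increasing in $n$. In
particular, $p_{\mu_{n}}(1/B_{n})$ has a limit $q\leq p_{\mu}(1)<1$.
Let $s\in[0,\infty]$ be a limit point of $1/B_{n}$. Then $s<\infty$,
since otherwise $q=1$. We have $q=p_{\nu}(s)$ if $s>0$, and
$q\leq p_{\nu}(0+)$ if $s=0$. As $p_{\nu}$ is strictly increasing, $s$
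is unique.

The same monotonicity gives
$p_{\mu_{n+k}}(B_{n}/B_{n+k})\leq p_{\mu_{n}}(1)$ for all $k\geq0$. The
right side tends to $p_{\nu}(1)$, and the third relation in
\eqref{eq:steps} follows. Finally, if $B_{n}\to\infty$, then
\[
B_{n}^{-1}F^{\circ(n+1)}(A_{n}+B_{n}z)
=K_{n}(z)+B_{n}^{-1}\Phi(B_{n}K_{n}(z))\to K(z).
\]
Comparing this with $K_{n+1}\to K$ and using (\textbf{P3}), we obtain
the first two relations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the limits when
$B_{n}\to\infty$}

In this subsection we assume that $\mu_{n}\Rightarrow\nu$, that $\nu$
is nondegenerate, and that $B_{n}\to\infty$. The functions
\[
\varphi_{y}(w)=\Phi(yw)/|\Phi(iy)|
\]
form a normal family. Let $\mathcal{L}$ be the set of their limits
along sequences $y\to\infty$. Each $\varphi\in\mathcal{L}$ satisfies
$\Im\varphi\geq0$ and $|\varphi(i)|=1$, so it has no zeros. Since
$B_{n+1}/B_{n}\to1$, it is also the limit of a subsequence of
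$\varphi_{B_{n}}$.

\begin{lem}\label{lem:tangent}
For each $\varphi\in\mathcal{L}$ there are real numbers $a,b$ such that
\begin{equation}
\varphi(K(z))=a\left(K(z)-zK'(z)\right)+bK'(z),\qquad z\in\Cp.
\label{eq:tangent}
\end{equation}
\end{lem}

\begin{proof}
We work along a subsequence for which $\varphi_{B_{n}}\to\varphi$.
Choose $y_{0}$ with $-y_{0}\Im G_{\nu}(iy_{0})>p_{\nu}(1)$, and let
$U\subset\Cp$ be a closed disc centered at $iy_{0}$. Put
$\varepsilon_{n}=|\Phi(iB_{n})|/B_{n}$, which tends to zero. For small
$t>0$, let $k=\lfloor t/\varepsilon_{n}\rfloor$ and
\[
L_{n}(z)=B_{n}^{-1}F^{\circ(n+k)}(A_{n}+B_{n}z).
\]
We compute $L_{n}$ in two ways.

First, $L_{n}(z)$ is the image of $K_{n}(z)$ under $k$ iterations of
the map $w\mapsto w+\varepsilon_{n}\varphi_{B_{n}}(w)$. The functions
$\varphi_{B_{n}}$ and their derivatives are uniformly bounded near
$K(U)$. So, for $z\in U$, these iterates stay within $O(t)$ of
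$K_{n}(z)$, and
\begin{equation}
L_{n}(z)=K_{n}(z)+k\varepsilon_{n}\varphi_{B_{n}}(K_{n}(z))+O(t^{2})
\label{eq:euler}
\end{equation}
uniformly for $z\in U$ and large $n$.

Second, we have
\[
L_{n}(z)=c_{n}K_{n+k}\left(\frac{z-d_{n}}{c_{n}}\right),\qquad
c_{n}=\frac{B_{n+k}}{B_{n}},\quad d_{n}=\frac{A_{n+k}-A_{n}}{B_{n}}.
\]
By \eqref{eq:euler}, there is $\delta>0$ such that, for small $t$ and
large $n$,
\[
p_{\nu}(1)+\delta\leq-y_{0}\Im\frac{1}{L_{n}(iy_{0})}
\leq p_{\mu_{n+k}}(y_{0}/c_{n}).
\]
Hence $c_{n}\leq y_{0}$ for large $n$, while $\liminf c_{n}\geq1$ by
\eqref{eq:steps}. Since $1/L_{n}(iy_{0})$ is bounded away from zero,
(\textbf{P1}) bounds $d_{n}$ independently of $t$.

Letting $n\to\infty$ along a further subsequence, we obtain a point
$(c(t),d(t))$ in a fixed compact subset of $[1,\infty)\times\R$ such
that
\[
c(t)K\left(\frac{z-d(t)}{c(t)}\right)=K(z)+t\varphi(K(z))+O(t^{2}),
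\qquad z\in U.
\]
The identity is the only increasing affine map that preserves $\nu$.
Thus $r(t)=|c(t)-1|+|d(t)|\to0$ as $t\to0$, and Taylor's formula gives
\[
(c(t)-1)(K-zK')-d(t)K'+O(r(t)^{2})=t\,\varphi\circ K+O(t^{2})
\qquad\text{on }U.
\]

The functions $K-zK'$ and $K'$ are linearly independent over $\R$.
Indeed, differentiating a non-trivial relation between them gives
$K''=0$. Then $K(z)=z+c$ with $\Im c>0$, and the two functions are $c$
and $1$, which are independent. It follows that $r(t)=O(t)$. We divide
by $t$ and let $t\to0$ along a suitable sequence. This gives
\eqref{eq:tangent} on $U$, and hence on $\Cp$.
\end{proof}

\begin{prop}\label{prop:rigid}
Either $\mu$ satisfies \textup{(S)}, or $\nu$ is a Cauchy law. If $\nu$
is a Cauchy law, then $\Phi(yw)/\Phi(iy)\to1$ locally uniformly in $w$
as $y\to\infty$.
\end{prop}

\begin{proof}
The law $\nu$ is Cauchy exactly when $K''=0$. In this case
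\eqref{eq:tangent} shows that every element of $\mathcal{L}$ is
constant, which proves the second assertion. We now assume that
$K''\not\equiv0$.

Let $W$ be the real linear span of $\mathcal{L}$. By Lemma
\ref{lem:tangent}, the map $f\mapsto f\circ K$ embeds $W$ in the real
span of $K'$ and $K-zK'$. So $\dim W\leq2$. Since $K'(iy)=O(1)$ and
$K(iy)-iyK'(iy)=o(y)$, the space $W$ contains no non-zero multiple of
the function $w$.

If $\varphi\in\mathcal{L}$ and $s>0$, then
$\varphi(sw)/|\varphi(is)|$ belongs to $\mathcal{L}$. Thus $W$ is
invariant under dilations of the variable, and hence under the operator
$E=w\,d/dw$. By the previous paragraph, $1$ is not an eigenvalue of $E$
on $W$.

Suppose that $\dim W=2$. Then there are $f,g\in W$ with $f\circ K=K'$
and $g\circ K=K-zK'$. Differentiation gives $f'(K)K'=K''$ and
$g'(K)K'=-zK''$. Therefore
\[
(fg'-f'g)(K)=-zK''-Kf'(K)+zK''=-Kf'(K).
\]
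By the identity theorem, $fEg-gEf=-wEf$ on $\Cp$. Let $\tau$ be the
trace of $E$ on $W$. The Cayley--Hamilton theorem gives
\[
E(fEg-gEf)=fE^{2}g-gE^{2}f=\tau(fEg-gEf).
\]
Hence $Ef$ is a multiple of $w^{\tau-1}$, and it is non-zero because
$K''\not\equiv0$. So $\tau-1$ is an eigenvalue of $E$ on $W$. The other
eigenvalue is then $1$, a contradiction.

Thus $\dim W=1$, and each $\varphi\in\mathcal{L}$ is a multiple of
$w^{1-\alpha}$ for some real $\alpha$. The inequality
$\Im\varphi\geq0$ forces $0\leq\alpha\leq2$, and $\alpha=0$ has been
excluded. If $\alpha=1$, then differentiating \eqref{eq:tangent} gives
$(b-az)K''=0$ with $(a,b)\neq(0,0)$, which is also excluded. So
$\varphi$ is not constant, and $-\varphi\notin\mathcal{L}$. Therefore
$\mathcal{L}$ has only one element, which we write as
$(c/\alpha)w^{1-\alpha}$.

The function $|\Phi(iy)|/y$ is positive and continuous, and it tends to
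zero. We can therefore choose $C_{n}\to\infty$ with
$n|\Phi(iC_{n})|=C_{n}$ for large $n$. Then
$n\Phi(C_{n}w)/C_{n}=\varphi_{C_{n}}(w)\to(c/\alpha)w^{1-\alpha}$, and
(S) follows from Proposition \ref{prop:BP}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: two estimates}

Let $h$ be a primitive of $1/\Phi$ on $\Cp$. Since $\Im h'<0$ and $\Cp$
is convex, $h$ is injective. Let $\phi_{t}$ be the flow of the vector
field $\Phi$, which is defined on $\Cp$ for all $t\geq0$
\cite{BerksonPorta}. Then
\begin{equation}
h(\phi_{t}(z))=h(z)+t\qquad\text{and}\qquad\Im\phi_{t}(z)\geq\Im z.
\label{eq:flow}
\end{equation}
The first estimate says that $h$ almost linearizes $F$ as well. The
error depends only on the gain in height, and not on the number of
steps.

\begin{lem}\label{lem:abel}
Let $z_{j}=F^{\circ j}(z_{0})$, where $|\Phi(z_{0})|\leq\Im z_{0}/4$.
Then, for all $j\geq0$, we have $|\Phi(z_{j})|\leq\Im z_{j}/3$ and
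\[
|h(z_{j})-h(z_{0})-j|\leq3\log\frac{\Im z_{j}}{\Im z_{0}}.
\]
\end{lem}

\begin{proof}
Put $r_{j}=|\Phi(z_{j})|/\Im z_{j}$. By (\textbf{P4}) for $F$, the
quantity $|z_{j+1}-z_{j}|^{2}/(\Im z_{j}\,\Im z_{j+1})$ is
non-increasing. Hence $r_{j}^{2}/(1+r_{j})\leq r_{0}^{2}\leq1/16$, and
$r_{j}\leq1/3$.

Fix $j$, and put $q=\Im\Phi(z_{j})/\Im z_{j}\leq1/3$. For
$0\leq s\leq1$, let $\Delta=\Phi(z_{j}+s\Phi(z_{j}))-\Phi(z_{j})$. By
(\textbf{P4}) for $\Phi$,
\[
|\Delta|\leq\frac{r_{j}}{2}\left(|\Delta|+2\Im\Phi(z_{j})\right).
\]
Therefore
$|\Delta|\leq\frac{6}{5}r_{j}\Im\Phi(z_{j})=\frac{6}{5}q|\Phi(z_{j})|$,
and
\[
|h(z_{j+1})-h(z_{j})-1|
\leq\int_{0}^{1}\left|\frac{\Phi(z_{j})}{\Phi(z_{j}+s\Phi(z_{j}))}-1\right|ds
\leq2q\leq3\log(1+q).
\]
Since $1+q=\Im z_{j+1}/\Im z_{j}$, summation completes the proof.
\end{proof}

We shall follow $\Im h$ along horizontal lines. By \eqref{eq:PhiPsi},
\begin{equation}
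u_{y}(x):=\Im[h(iy)-h(x+iy)]
=\int_{0}^{x}\frac{\Im\Psi(s+iy)}{|\Psi(s+iy)|^{2}}\,ds-\arctan\frac{x}{y}.
\label{eq:u}
\end{equation}
Note that $u_{y}'(x)=-\Im h'(x+iy)>0$. The second estimate relates this
integral to $V$.

\begin{lem}\label{lem:mass}
For $b,y>0$,
\begin{multline*}
\left|\int_{0}^{b}\Im\Psi(s+iy)\,ds-\pi V(b)\right|\\
\leq y|\Psi(b+iy)-\Psi(iy)|+\pi y\left[\Im\Psi(b+iy)+\Im\Psi(iy)\right].
\end{multline*}
\end{lem}

\begin{proof}
The function $P(r)=1/(1+r^{2})$ satisfies $P=2P^{2}-(rP)'$. Integrate
this identity over $[(t-b)/y,t/y]$, and then against $t^{2}\,d\mu(t)$.
The result is
\[
\int_{0}^{b}\Im\Psi(s+iy)\,ds=y\Re[\Psi(b+iy)-\Psi(iy)]
+\int t^{2}\int_{(t-b)/y}^{t/y}2P(r)^{2}\,dr\,d\mu(t).
\]
We have $\int_{\R}2P^{2}=\pi$ and
$\int_{|r|}^{\infty}2P^{2}\leq\pi P(r)$. So the inner integral differs
from $\pi\mathbf{1}_{(0,b)}(t)$ by at most
$\pi P((t-b)/y)+\pi P(t/y)$. The lemma now follows from
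\eqref{eq:PhiPsi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the Cauchy case}

Along a sequence $y\to\infty$, we call sets $I_{y}\subset\R$
\emph{flat} if
\[
\Psi(x+yw)/\Psi(iy)\to1
\]
uniformly for $x\in I_{y}$ and for $w$ in compact subsets of $\Cp$. By
\eqref{eq:PhiPsi} and $\Psi(iy)=o(y)$, we may replace $\Psi$ by $\Phi$
in the numerator or in the denominator. Flat sets remain flat when they
are enlarged by $O(y)$. For intervals of length at least $y$, it is
enough to check flatness at $w=i$, by (\textbf{P4}) and Vitali's
theorem. Thus (C) says that the intervals $J(y)$ are eventually bounded
and flat.

Put
\[
\kappa(y)=\frac{y}{|\Psi(iy)|},\qquad\tau(y)=\Im[h(iy)-h(2iy)].
\]
Then $\kappa(y)\to\infty$. Every sequence $y\to\infty$ has a
subsequence along which
\begin{equation}
\Psi(iy)/|\Psi(iy)|\to e^{i\theta}\qquad\text{for some }\theta\in[0,\pi].
\label{eq:theta}
\end{equation}
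The reflection $t\mapsto-t$ replaces $\theta$ by $\pi-\theta$, so we
need not treat $\theta=0$ separately from $\theta=\pi$. If
\eqref{eq:theta} holds and $\{0\}$ is flat, then integration of
$h'=1/\Phi$ gives
\begin{equation}
\frac{\tau(y)}{\kappa(y)}\to-\cos\theta,\qquad
\frac{u_{y}(xy)}{\kappa(y)}\to x\sin\theta\quad(x\in\R).
\label{eq:local}
\end{equation}
If $\theta=\pi$, then $M(y)\sim|\Psi(iy)|$. If in addition $b_{y}>0$
and the intervals $[0,b_{y}]$ are flat, then the error in Lemma
\ref{lem:mass} is $o(yM(y))$. So \eqref{eq:u} gives
\begin{equation}
\frac{u_{y}(b_{y})}{\kappa(y)}=(1+o(1))\frac{\pi V(b_{y})}{yM(y)}+o(1).
\label{eq:far}
\end{equation}

\begin{prop}\label{prop:Csuff}
If \textup{(C)} holds, then \eqref{eq:constants} has solutions with
$B_{n}\to\infty$, and for them $K_{n}(z)\to z+i$ on $\Cp$.
\end{prop}

\begin{proof}
We first claim that the equation $u_{y}(a)=\tau(y)$ has a solution
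$a=a(y)$ for all large $y$, and that $\{a(y)\}$ is flat. The solution
is unique because $u_{y}$ is strictly increasing, and it suffices to
argue along sequences satisfying \eqref{eq:theta}. If $0<\theta<\pi$,
then \eqref{eq:local} shows that $a(y)$ exists and that
$a(y)/y\to-\cot\theta$. If $\theta=\pi$, let $b_{y}=y+\sup J(y)$. The
intervals $[0,b_{y}]$ are flat, and $V(b_{y})>yM(y)$. By
\eqref{eq:local} and \eqref{eq:far},
\[
u_{y}(0)=0<\tau(y)\sim\kappa(y),\qquad
u_{y}(b_{y})\geq(\pi+o(1))\kappa(y).
\]
So $a(y)$ exists and lies in $(0,b_{y})$. This proves the claim.

By the implicit function theorem, $a(y)$ is continuous. By its
definition, the continuous function
\[
T(y)=h(2iy)-h(a(y)+iy)
\]
is real. If $T(y)\leq0$, then $a(y)+iy=\phi_{-T(y)}(2iy)$, which
contradicts the inequality in \eqref{eq:flow}. So $T(y)>0$. The point
$a(y)+iy$ lies outside the open disc with center $2iy$ and radius $y$.
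Koebe's one-quarter theorem therefore gives
$T(y)\geq y|h'(2iy)|/4\sim\kappa(y)/4$, and $T(y)\to\infty$. For large
$n$ we can choose $B_{n}\to\infty$ with $T(B_{n})=n$, and we put
$A_{n}=a(B_{n})$. These are the solutions of \eqref{eq:constants}.

The injective functions
\[
h_{n}(w)=\frac{\Psi(iB_{n})}{B_{n}}\left[h(B_{n}w)-h(2iB_{n})\right]
\]
converge locally uniformly to $w-2i$. Fix $z\in\Cp$, and let
$z_{j}=F^{\circ j}(A_{n}+B_{n}z)$. Since
$h(A_{n}+iB_{n})+n=h(2iB_{n})$ and $\{A_{n}\}$ is flat,
\begin{equation}
\frac{\Psi(iB_{n})}{B_{n}}\left[h(z_{0})+n-h(2iB_{n})\right]\to z-i.
\label{eq:start}
\end{equation}
Also $\Phi(z_{0})=o(B_{n})$, so Lemma \ref{lem:abel} applies for large
$n$.

Let $R=\Im z+2$. Let $j$ be the first index in $\{1,\dots,n\}$ with
$\Im z_{j}>RB_{n}$, and put $j=n$ if there is none. Then
$\Im z_{j}\leq\frac{4}{3}RB_{n}$. By Lemma \ref{lem:abel} and
\eqref{eq:flow}, the point $\zeta_{n}=\phi_{n-j}(z_{j})$ satisfies
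\[
h(\zeta_{n})=h(z_{j})+n-j=h(z_{0})+n+O(1).
\]
Now \eqref{eq:start} and $\Psi(iB_{n})=o(B_{n})$ give
$h_{n}(\zeta_{n}/B_{n})\to z-i$. By Hurwitz's theorem and the
injectivity of $h_{n}$, it follows that $\zeta_{n}/B_{n}\to z+i$. Hence
$\Im z_{j}\leq\Im\zeta_{n}<RB_{n}$ for large $n$. This forces $j=n$,
and so $K_{n}(z)=\zeta_{n}/B_{n}\to z+i$.
\end{proof}

\begin{prop}\label{prop:Cnec}
Suppose that $B_{n}\to\infty$ and $K_{n}(z)\to z+i$. Then \textup{(C)}
holds. Moreover, along any subsequence for which
$\Psi(iB_{n})/|\Psi(iB_{n})|\to-1$, we have $A_{n}>0$ eventually, and
\begin{equation}
\pi V(A_{n})\sim B_{n}M(B_{n}).
\label{eq:scale}
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:rigid}, the set $\{0\}$ is flat.

\emph{Step 1. If $n\to\infty$ and $y\geq B_{n}/10$, then $\{A_{n}\}$ is
flat.} Passing to a subsequence, we may assume that
$B_{n}/y\to s\in[0,10]$. The functions
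\[
\widetilde{K}_{n}(w)=y^{-1}F^{\circ n}(A_{n}+yw)
\]
are the reciprocal Cauchy transforms of $D_{B_{n}/y}\mu_{n}$, so they
converge to $w+is$. Put $\psi_{n}(w)=w+\Phi(A_{n}+yw)/y$. Because $F$
commutes with $F^{\circ n}$,
\begin{equation}
\widetilde{K}_{n}(\psi_{n}(w))-\widetilde{K}_{n}(w)
=y^{-1}\Phi(y\widetilde{K}_{n}(w)).
\label{eq:commute}
\end{equation}
The right side tends to zero. Since $\Im\psi_{n}(w)\geq\Im w$, property
(\textbf{P1}) shows that $\psi_{n}(w)$ is bounded. It then follows from
\eqref{eq:commute} that $\psi_{n}(w)\to w$. As
$\widetilde{K}_{n}'\to1$ locally uniformly, the left side of
\eqref{eq:commute} is $(1+o(1))\Phi(A_{n}+yw)/y$. The right side is
$(1+o(1))\Phi(iy)/y$, because $\{0\}$ is flat. Thus
$\Phi(A_{n}+yw)/\Phi(iy)\to1$ for each $w$, and the convergence is
locally uniform by (\textbf{P4}).

\emph{Step 2. If $n\to\infty$ and $y\geq B_{n}/5$, then the interval
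between $0$ and $A_{n}$ is flat.} Put $A_{0}=0$. By \eqref{eq:steps},
we have $\max_{j\leq n}B_{j}\leq2B_{n}$ for large $n$, and
$\max_{j\leq n}|A_{j}-A_{j-1}|=o(y)$. So every point of the interval is
within $o(y)$ of some $A_{j}$ with $j\leq n$. Along a subsequence,
either $j\to\infty$ and Step 1 applies, or $j$ is constant and the
flatness of $\{0\}$ applies.

\emph{Step 3. Proof of \eqref{eq:scale}.} By Step 1, Lemma
\ref{lem:abel} applies to $z_{0}=A_{n}+iB_{n}$ for large $n$. Since
$F^{\circ n}(z_{0})=B_{n}(2i+o(1))$, we obtain
\[
\Im h(A_{n}+iB_{n})=\Im h(F^{\circ n}(z_{0}))+O(1)
=\Im h(2iB_{n})+o(\kappa(B_{n})).
\]
Along the given subsequence, \eqref{eq:local} then yields
\[
u_{B_{n}}(A_{n})=\tau(B_{n})+o(\kappa(B_{n}))\sim\kappa(B_{n}).
\]
Hence $A_{n}>0$ eventually, and \eqref{eq:scale} follows from Step 2
and \eqref{eq:far}.

\emph{Step 4. Proof of \textup{(C)}.} It suffices to show that, along
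any sequence satisfying \eqref{eq:theta}, the sets $J(y)$ are
eventually contained in bounded flat intervals. If $0<\theta<\pi$, put
$R=4\pi/\sin\theta$. Lemma \ref{lem:mass} and its reflected version
give
\[
\pi V(\pm Ry)\geq y|\Psi(iy)|\,(R\sin\theta-2\pi+o(1))>\pi y|M(y)|
\]
for large $y$. So $J(y)\subset[-Ry,Ry]$, and these intervals are flat.

If $\theta=\pi$, use \eqref{eq:steps} to choose $n=n(y)$ with
$B_{n}/y\to4$. Then $\Psi(iB_{n})/\Psi(iy)\to1$, and \eqref{eq:scale}
gives $\pi V(A_{n})\sim4yM(y)$. Since $4>\pi$, we have
$V(A_{n})>yM(y)$ for large $y$. Thus $J(y)\subset[-y,A_{n}+y]$, and
these intervals are flat by Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: convergence without
scaling}

Here the relevant integral is
\begin{equation}
\int_{0}^{\infty}\Im\Psi(s+iy)\,ds
=\int t^{2}\left(\frac{\pi}{2}+\arctan\frac{t}{y}\right)d\mu(t).
\label{eq:halfline}
\end{equation}
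It is finite if and only if $\int_{t>0}t^{2}\,d\mu(t)$ and
$\int_{t<0}|t|\,d\mu(t)$ are finite. In that case it is $o(y)$ as
$y\to\infty$, by dominated convergence. Dominated convergence in
\eqref{eq:mean} then also shows that, for each $\eta>0$,
\begin{equation}
\Psi(z)\to-m\quad\text{and}\quad\Phi(z)\to-m\qquad
\text{as }z\to\infty,\ \Re z\geq0,\ \Im z\geq\eta,
\label{eq:quadrant}
\end{equation}
where $m$ is the mean of $\mu$.

\begin{prop}\label{prop:T}
The measures $\mu^{\tr n}\tr\delta_{-A_{n}}$ have a nondegenerate weak
limit $\nu$ for some $A_{n}$ if and only if \textup{(T)} holds. In this
case $A_{n+1}-A_{n}$ tends to the mean $m$ of $\mu$, and
\eqref{eq:shift} holds.
\end{prop}

\begin{proof}
Suppose first that $K_{n}(z)=F^{\circ n}(A_{n}+z)\to K(z)$. Then
$F^{\circ(n+1)}(A_{n}+z)\to F(K(z))$. By (\textbf{P3}),
$A_{n+1}-A_{n}$ has a limit $m$, and
\begin{equation}
F(K(z))=K(z-m).
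\label{eq:poincare}
\end{equation}
Since $F$ has no fixed point, $m\neq0$. By reflection we may assume
that $m>0$.

Put $\psi_{n}(z)=z+\Phi(A_{n}+z)$. Then
$K_{n}(\psi_{n}(z))=F(K_{n}(z))\to K(z-m)$, so $\psi_{n}(z)$ is bounded
by (\textbf{P1}). Any limit $\psi$ of a subsequence satisfies
$\Im\psi(z)\geq\Im z$ and $K(\psi(z))=K(z-m)$. By (\textbf{P2}), for
large $y$ both $\psi(iy)$ and $iy-m$ lie in a region where $K$ is
injective. So $\psi(z)=z-m$. This proves that $\Phi(A_{n}+z)\to-m$
locally uniformly. Since $A_{n+1}-A_{n}\to m$, it follows that
$\Phi(x+iy)$ and $\Psi(x+iy)$ tend to $-m$ as $x\to+\infty$, for each
$y>0$.

Take $y=5m$. Lemma \ref{lem:abel} applies to $A_{n}+iy$ for large $n$,
and it gives
\[
\Im h(A_{n}+iy)=\Im h(K_{n}(iy))+O(1)=O(1).
\]
So $u_{y}(A_{n})$ is bounded while $A_{n}\to+\infty$. By \eqref{eq:u},
the integral \eqref{eq:halfline} is finite. By \eqref{eq:quadrant}, the
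mean of $\mu$ is $m$. Thus (T) holds.

Conversely, suppose that (T) holds with $m>0$. We construct a backward
orbit of bounded height. Let $y>3m$ be so large that
\[
|\Phi+m|<m/2\quad\text{and}\quad\Im\Phi\leq2\Im\Psi
\qquad\text{on }\{\Re z\geq0,\ \Im z\geq y/2\}.
\]
This is possible by \eqref{eq:quadrant}, since \eqref{eq:PhiPsi} gives
$\Im\Phi\leq|\Phi/\Psi|^{2}\Im\Psi$. Put $w_{0}=2iy$. Suppose that
$w_{0},\dots,w_{j}$ have been constructed, with non-negative real parts
and with imaginary parts in $[y,2y]$. By Rouch\'e's theorem, there is a
point $w_{j+1}$ such that
\[
F(w_{j+1})=w_{j}\qquad\text{and}\qquad|w_{j+1}-w_{j}-m|<m/2.
\]
The interval $[\Re w_{j},\Re w_{j+1}]$ has length between $m/2$ and
$y/2$. For $s$ in this interval, Harnack's inequality gives
$\Im\Phi(w_{j+1})\leq C\,\Im\Phi(s+iy)$ with an absolute constant $C$.
Therefore
\[
0<2y-\Im w_{j+1}=\sum_{l=1}^{j+1}\Im\Phi(w_{l})
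\leq\frac{4C}{m}\int_{0}^{\infty}\Im\Psi(s+iy)\,ds.
\]
The right side is $o(y)$, so it is at most $y$ if $y$ was chosen large
enough. The construction then continues indefinitely.

Write $w_{n}=A_{n}+iy_{n}$. Then $y_{n}$ decreases to a limit
$y_{\infty}\geq y$, and $A_{n+1}-A_{n}=-\Re\Phi(w_{n+1})\to m$. The
functions $K_{n}(z)=F^{\circ n}(A_{n}+z)$ satisfy
$K_{n}(iy_{n})=w_{0}$, so they are locally bounded. Moreover,
\[
K_{n+p}=K_{n}\circ g_{n,p},\qquad
g_{n,p}(z)=F^{\circ p}(A_{n+p}+z)-A_{n}.
\]
The function $g_{n,p}(z)-z$ has non-negative imaginary part, and it
equals $i(y_{n}-y_{n+p})$ at $z=iy_{n+p}$. By (\textbf{P4}), it tends
to zero locally uniformly as $n\to\infty$, uniformly in $p$. Hence
$K_{n}$ converges locally uniformly to a function $K$ with
$\Im K(z)\geq\Im z$. Letting $n\to\infty$ in
$F(K_{n}(z))=K_{n+1}(z+A_{n}-A_{n+1})$ gives \eqref{eq:poincare}.

Let $c\geq1$ be the nontangential limit of $K'$ at infinity. As
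$v\to\infty$,
\[
\Phi(K(iv))=K(iv-m)-K(iv)\to-cm.
\]
The left side tends to $-m$, because $K(iv)\to\infty$ nontangentially.
So $c=1$, and $K=F_{\nu}$ for a probability measure $\nu$. It is
nondegenerate, since $\Im K(z-m)>\Im K(z)$ by \eqref{eq:poincare}.

Finally, let $p\to\infty$ in the identity
$K_{p}(iy_{p+n}+A_{p+n}-A_{p})=w_{n}$. We obtain
$K(iy_{\infty}+nm)=w_{n}$. The positive harmonic functions
$\Im K(z+nm)-\Im z$ therefore tend to zero at $iy_{\infty}$, and hence
everywhere by Harnack's inequality. This gives \eqref{eq:shift} for
$\nu$ and for all its translates. By (\textbf{P3}), there are no other
limits.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Suppose that $\mu_{n}$ has a nondegenerate limit. By Lemma \ref{lem:B},
$B_{n}$ converges in $(0,\infty]$. If the limit is finite, then (T)
holds by Proposition \ref{prop:T}. If it is infinite, then Proposition
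\ref{prop:rigid} shows that (S) holds or that $\nu$ is a Cauchy law. In
the latter case an affine change of the normalization makes $\nu$
standard, and (C) holds by Proposition \ref{prop:Cnec}.

Conversely, Propositions \ref{prop:BP}, \ref{prop:Csuff} and
\ref{prop:T} provide a normalization under each of the three
conditions. Under (S) it has $A_{n}=0$, $B_{n}\to\infty$ and the
non-Cauchy limit $\nu_{\alpha,c}$. Under (C) it has $B_{n}\to\infty$
and a Cauchy limit. Under (T) it has $B_{n}=1$. By (\textbf{P3}), the
three conditions are mutually exclusive. Assertions (1)--(3) follow
from (\textbf{P3}) and Proposition \ref{prop:T}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limits}}

A strictly stable law and its translates attract that law. Theorem
\ref{thm:main} shows that every limit with $B_{n}\to\infty$ is a
translate of a strictly stable law. If $B_{n}\to B<\infty$, we replace
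$\mu$ by $D_{1/B}\mu$ and $A_{n}$ by $A_{n}/B$, so that we may take
$B_{n}=1$. Then \eqref{eq:shift} holds by Proposition \ref{prop:T}.

Conversely, suppose that \eqref{eq:shift} holds with $\nu$
nondegenerate, and let $K=F_{\nu}$. The law $\mu$ is nondegenerate, for
otherwise $\Im K(i+nm)$ would be a constant greater than one. Put
\[
A_{n}=\Re K(i+nm),\qquad g_{n}(z)=K(z+nm)-A_{n}.
\]
The function $g_{n}(z)-z$ has positive imaginary part and tends to zero
at $z=i$. So $g_{n}(z)\to z$ by (\textbf{P4}). Iterating
\eqref{eq:poincare} gives
\[
K_{n}(g_{n}(z))=F^{\circ n}(K(z+nm))=K(z).
\]
The Schwarz--Pick inequality for $K_{n}$, at the points $z$ and
$g_{n}(z)$, now gives $K_{n}(z)\to K(z)$. Since $A_{n+1}-A_{n}$ tends
to the mean of $\mu$, and \eqref{eq:poincare} determines $m$, this mean
is equal to $m$. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

Let $\nu$ be a limit in case (T). By Theorem \ref{thm:limits}, there is
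$m\neq0$ such that $\Im K(z-m)>\Im K(z)$. Consequently,
\[
\Im K(i-nm)\geq\Im K(i)>1\quad(n\geq0).
\]
So $\nu$ is not a Cauchy law, for which $\Im K(x+i)$ is constant. Nor
is it $\nu_{\alpha,c}$ with $\alpha>1$, for which $K(z)-z\to0$ as
$z\to\infty$ in $\Cp$. The assertion about Cauchy laws now follows from
Theorem \ref{thm:main}.

Suppose that $\mu_{n}\Rightarrow\nu_{\alpha,c}$ with $\alpha>1$. Then
(S) must hold, say with parameters $\alpha'$ and $c'$. By Proposition
\ref{prop:BP} and (\textbf{P3}), after replacing $c'$ by a positive
multiple we have
\[
D_{1/B_{n}}\mu^{*n}\Rightarrow\nu_{\alpha',c'}^{*},\qquad
A_{n}/B_{n}\to d,\qquad K(z)=F_{\nu_{\alpha',c'}}(z+d).
\]
Comparing the two expressions for $K(z)-z$ at infinity gives
\[
\frac{c}{\alpha}z^{1-\alpha}(1+o(1))
=d+\frac{c'}{\alpha'}z^{1-\alpha'}(1+o(1)).
\]
Since $\alpha>1$ and $\alpha'\neq1$, this forces $d=0$,
$\alpha'=\alpha$ and $c'=c$. The converse is Proposition \ref{prop:BP}.
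Finally, condition (2) of the theorem is the classical description of
the strict domain of attraction of the normal law \cite{Feller}. \qed

\subsection{Proof of Corollary \ref{cor:classical}}

\begin{proof}[Proof of (1)]
We have $M(y)\to m$ and $\Psi(iy)\to-m$, and $J(y)$ is bounded for
large $y$. We must show that the integral in \eqref{eq:mean} tends to
zero at $z=x+iy$, for any choice of $x\in J(y)$. For $|x|\leq y$ this
follows from dominated convergence.

Suppose that $x>y$, so that $V(x)\leq yM(y)$, and fix
$0<\varepsilon<1$. On the set $|t-x|\geq\varepsilon x$, the integrand
is bounded by $(1+1/\varepsilon)|t|$ and tends to zero pointwise. If
$\beta$ is the index of regular variation of $V$, the rest of the
integral is bounded by
\[
\frac{V(x+\varepsilon x)-V(x-\varepsilon x)}{y}
\leq M(y)\left[(1+\varepsilon)^{\beta}-(1-\varepsilon)^{\beta}+o(1)\right].
\]
Letting $y\to\infty$ and then $\varepsilon\to0$ proves (C).

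Choose $A_{n}$ and $B_{n}$ so that the limit is the standard Cauchy
law. The law of large numbers $D_{1/n}\mu^{\tr n}\Rightarrow\delta_{m}$
\cite[Theorem 5.1]{W1} then forces $B_{n}=o(n)$ and $A_{n}\sim nm$. By
\eqref{eq:scale} and regular variation, $B_{n}\sim\pi V(nm)/m$.
\end{proof}

\begin{proof}[Proof of (2)]
Karamata's theorem gives $V(\pm x)\sim c_{\pm}x\ell(x)$, so $J(y)$ is
bounded. Consider the image of $t^{2}\,d\mu(t)/(y\ell(y))$ under the
map $t\mapsto s=t/y$. It converges vaguely to the measure with density
$c_{+}$ on $(0,\infty)$ and $c_{-}$ on $(-\infty,0)$. Its integral of
$s^{-2}$ over $|s|>R$ tends to $(c_{+}+c_{-})/R$. Hence
\begin{equation}
\frac{\Im\Psi(iy)}{\ell(y)}\to\frac{\pi}{2}(c_{+}+c_{-}),\qquad
\frac{y\Psi'(yw)}{\ell(y)}\to\frac{c_{-}-c_{+}}{w},
\label{eq:one}
\end{equation}
locally uniformly in $w$. If $c_{+}\neq c_{-}$, then
$M'(y)\sim(c_{+}-c_{-})\ell(y)/y$, and so $\ell(y)=o(|M(y)|)$ by
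\cite[Propositions 1.5.9a and 1.5.9b]{BGT}. Whether or not
$c_{+}=c_{-}$, we conclude that $y\Psi'(yw)=o(|\Psi(iy)|)$. Thus
$\{0\}$ is flat.

It remains to consider $x\in J(y)$ with $|x|/y\to\infty$. By reflection
we may assume that $x>0$. Then $V(x)\leq yM(y)$, and so
$\ell(x)=O(M(y)y/x)$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives
$\ell(s)\leq2(x/s)^{1/2}\ell(x)$ for $y\leq s\leq x$ and large $y$.
Therefore, by \eqref{eq:one},
\[
|\Psi(ix)-\Psi(iy)|=O\left(\int_{y}^{x}\frac{\ell(s)}{s}\,ds\right)
=O\left(\ell(x)\sqrt{x/y}\right)=o(M(y)).
\]
Splitting the next integral at $|t-x|=\varepsilon x$, we also obtain
\begin{align*}
|\Psi(x+iy)-\Psi(ix)|
&\leq\int\frac{2xt^{2}}{|t-x-iy|\,|t-ix|}\,d\mu(t)\\
&\leq\frac{2}{y}\left[V(x+\varepsilon x)-V(x-\varepsilon x)\right]
+2\left(1+\frac{2}{\varepsilon}\right)\Im\Psi(ix)\\
&\leq(4\varepsilon+o(1))M(y).
\end{align*}
Since $M(y)\leq|\Psi(iy)|$ and $\varepsilon$ is arbitrary, (C) holds.
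\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}M. Anshelevich and J. D. Williams, \emph{Limit theorems for
monotonic convolution and the Chernoff product formula}, Int. Math.
Res. Not. IMRN (2014), no. 11, 2990--3021.

\bibitem{ASW}O. Arizmendi, M. Salazar, and J.-C. Wang,
\emph{Berry--Esseen type estimate and return sequence for parabolic
iteration in the upper half-plane}, arXiv:1811.12545.

\bibitem{BP}H. Bercovici and V. Pata, \emph{Stable laws and domains of
attraction in free probability theory}, with an appendix by Ph. Biane,
Ann. of Math. (2) \textbf{149} (1999), 1023--1060.

\bibitem{BV}H. Bercovici and D. V. Voiculescu, \emph{Free convolution
of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42}
(1993), 733--773.

\bibitem{BerksonPorta}E. Berkson and H. Porta, \emph{Semigroups of
analytic functions and composition operators}, Michigan Math. J.
\textbf{25} (1978), 101--115.

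\bibitem{BGT}N. H. Bingham, C. M. Goldie, and J. L. Teugels,
\emph{Regular variation}, Cambridge University Press, Cambridge, 1987.

\bibitem{CZ}F. J. Cruz-Zamorano, \emph{Characterization of finite shift
via Herglotz's representation}, arXiv:2407.10664.

\bibitem{Feller}W. Feller, \emph{An introduction to probability theory
and its applications, Vol. II}, John Wiley \& Sons, New York, 1971.

\bibitem{Franz}U. Franz, \emph{Monotone and Boolean convolutions for
non-compactly supported probability measures}, Indiana Univ. Math. J.
\textbf{58} (2009), 1151--1185.

\bibitem{Hasebe}T. Hasebe, \emph{Monotone convolution semigroups},
Studia Math. \textbf{200} (2010), 175--199.

\bibitem{Muraki}N. Muraki, \emph{Monotonic independence, monotonic
central limit theorem and monotonic law of small numbers}, Infin.
Dimens. Anal. Quantum Probab. Relat. Top. \textbf{4} (2001), 39--58.

\bibitem{PC}P. Poggi-Corradini, \emph{Backward-iteration sequences with
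bounded hyperbolic steps for analytic self-maps of the disk}, Rev. Mat.
Iberoamericana \textbf{19} (2003), 943--970.

\bibitem{SH}C.-X. Soong and T. Hasebe, \emph{Khintchine's limit theorem
for monotone convolutions}, arXiv:2611.11968.

\bibitem{W1}J.-C. Wang, \emph{Strict limit types for monotone
convolution}, J. Funct. Anal. \textbf{262} (2012), 35--58.

\bibitem{W2}J.-C. Wang, \emph{The central limit theorem for monotone
convolution with applications to free L\'evy processes and infinite
ergodic theory}, arXiv:1306.0544.

\end{thebibliography}

\end{document}
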